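# A short proof of the critical exponent theorem for the Lane–Emden equation with a Hardy potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of P.-T. Nguyen's theorem on the equation $-\Delta u-\mu\delta^{-2}u=u^q$ with a measure as boundary datum. Beyond the linear theory, it uses only the inequalities of Jensen and Young, one scaling identity, one covering argument and the basic convergence theorems of integration. The main step is a *sublinear* potential estimate, applied to the measure that represents the solution itself. The proof also shows that the boundary limit holds without the nontangential restriction, for every solution, and at the threshold.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. We take $N\ge3$, as the Green function estimate used in [N] requires. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $L_\mu=\Delta+\mu\delta^{-2}$, where $0<\mu<C_H(\Omega)$ and $C_H(\Omega)\le\frac14$ is the Hardy constant. Set
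$$
\alpha=\frac{1+\sqrt{1-4\mu}}2,\qquad n=N-2+\alpha,\qquad m=N-2+2\alpha,\qquad q^*=\frac{N+\alpha}{n}.
$$
Since $\frac12<\alpha<1$, we have $N-1<m<N$.

Let $G$ and $K$ denote the Green and Martin kernels of $-L_\mu$, and also the associated integral operators. All measures are nonnegative. Following [MN], $u$ has *normalized boundary trace* $\operatorname{tr}^*u=\lambda$ if
$$
\lim_{\beta\to0}\ \beta^{\alpha-1}\int_{\{\delta=\beta\}}|u-K\lambda|\,dS=0 .
$$

Fix a probability measure $\nu$ on $\partial\Omega$ and put $h=K\nu$. For $\rho>0$ consider
$$
-L_\mu u=u^q\ \text{ in }\mathcal D'(\Omega),\qquad u\ge0,\qquad \operatorname{tr}^*u=\rho\nu, \tag{$D_\rho$}
$$
where $u,u^q\in L^1_{\rm loc}(\Omega)$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $N,\mu,q,\Omega$. Constants $C_\rho$ may also depend on $\rho$.

**Theorem 1.**

**(a)** *Let $1<q<q^*$. There is $\rho^*\in(0,\infty)$ such that $(D_\rho)$ has a minimal solution $u_\rho$ for $0<\rho\le\rho^*$, and no solution for $\rho>\rho^*$. As $\rho\uparrow\rho^*$, the functions $u_\rho$ increase to $u_{\rho^*}$ and converge to it in $L^1(\Omega;\delta^{\alpha-1})$ and in $L^q(\Omega;\delta^\alpha)$.*

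**(b)** *Let $0<q<1$. Then $(D_\rho)$ has a minimal solution $u_\rho$ for every $\rho>0$, and $u_\rho\to\infty$ as $\rho\to\infty$. As $\rho\downarrow0$, the functions $u_\rho$ decrease to a positive solution with trace zero.*

**(c)** *In both cases there is $\theta=\theta(N,\mu,q)\in(0,1)$ such that every solution $u$ of $(D_\rho)$ satisfies*
$$
\rho h\le u\le C_\rho h,\qquad 0\le\frac uh-\rho\le C_\rho\Big(\frac{\delta^\alpha}{h}\Big)^{\theta}\qquad\text{in }\Omega,
$$
*and*
$$
\lim_{\Omega\ni x\to z}\frac{u(x)}{h(x)}=\rho\qquad\text{for $\nu$-a.e. }z\in\partial\Omega .
$$
*In particular, if $\nu$ is the Dirac mass at $z$, then $u(x)/K(x,z)\to\rho$ as $x\to z$.*

**(d)** *If $q\ge q^*$ and $\nu$ is a Dirac mass, then $(D_\rho)$ has no solution for any $\rho>0$.*

This contains the main result of [N], namely its Theorem D together with supercritical nonexistence, with one necessary correction. Theorem D(2) asserts that $u_\rho\to0$ as $\rho\to0$ when $q<1$. That assertion is false, and (b) gives the correct limit.

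### Previous work

For $\mu=0$, the threshold and a priori estimates are due to Bidaut-Véron and Vivier [BV], who worked in weighted Marcinkiewicz spaces. For $L_\mu$, Bidaut-Véron, Hoang, Q.-H. Nguyen and Véron [BHNV] characterized solvability for small $\rho$ by capacities and by the inequality $G[h^q]\lesssim h$. This gives small-data existence and (d).

Nguyen [N] proved (a) and the existence in (b). He proved the two-sided bound and a nontangential limit for minimal solutions, with $\rho<\rho^*$ when $q>1$. His limit is unrestricted for Dirac data.

Gkikas and Nguyen [GN, Theorem B], again working with weak Lebesgue estimates, extended the upper bound to all solutions and allowed interior measure data. They also proved $G[v^q]\le Cv$ for Green potentials $v$.

### What is new

The use of Jensen's inequality to estimate $G[h^q]$ goes back to [BV], and monotone iteration is standard. The new point is to keep an exponent $1-\theta<1$ in that estimate and to prove it for all measures on $\overline\Omega$ (Lemma 2). It can then be applied to the solution itself, and the nonlinear term is absorbed in one step. The same exponent gives the boundary limit.

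| Conclusion | Tools in [N] | Here |
|---|---|---|
| Minimal solution | Sub- and supersolutions on an exhaustion | One monotone iteration |
| $\rho^*<\infty$ | Concave truncation [BC], approximation, Kato's inequality | A scalar inequality $cs^q\le s$ |
| Solution at $\rho^*$ | First eigenfunction, weak $L^p$ bounds, elliptic compactness | The same scalar inequality |
| $u\le C_\rho h$ up to the threshold | A second concave truncation (for $\rho<\rho^*$) | Lemma 2 and Young's inequality |
| Boundary limit | Ancona's fine Fatou theorem, Harnack's inequality | Lemma 2 and a covering argument |

The proof uses no capacities, weak Lebesgue spaces, regularity theory or bootstrap. To my knowledge, the rate and the unrestricted limit in (c) are new for general $\nu$.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is a separate complement on more general source terms.

## 2. The linear input

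We use two published facts about the linear operator. Both are also the starting point of [N].

**Kernel estimates** ([FMT, Theorem 4.11]; [MN, §2.2]). For $x,y\in\Omega$ and $z\in\partial\Omega$,
$$
G(x,y)\asymp\min\Big\{|x-y|^{2-N},\ \frac{\delta(x)^\alpha\delta(y)^\alpha}{|x-y|^{m}}\Big\},\qquad K(x,z)\asymp\frac{\delta(x)^\alpha}{|x-z|^{m}}. \tag{1}
$$

**Representation** ([MN, Proposition I(iv),(v)]). Let $0\le f\in L^1_{\rm loc}(\Omega)$ and let $\lambda$ be a finite measure on $\partial\Omega$. A function $u\ge0$ solves $-L_\mu u=f$, $\operatorname{tr}^*u=\lambda$ if and only if $\delta^\alpha f\in L^1(\Omega)$ and $u=K\lambda+Gf$.

Thus $(D_\rho)$ is equivalent to
$$
u=\rho h+G[u^q],\qquad \int_\Omega\delta^\alpha u^q\,dx<\infty . \tag{2}
$$
We always take the representative of $u$ for which (2) holds at every point, allowing the value $+\infty$ a priori.

Combine the two kernels into one kernel on $\Omega\times\overline\Omega$:
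$$
M(x,y)=\begin{cases}G(x,y)/\delta(y)^{\alpha},&y\in\Omega,\\ K(x,y),&y\in\partial\Omega.\end{cases}
$$
With $r=|x-y|$ we have
$$
\delta(x)^\alpha\lesssim M(x,y)\lesssim\delta(x)^\alpha r^{-m},\qquad M(x,y)\lesssim\delta(x)^{-\alpha}r^{2-N}. \tag{3}
$$
The first two inequalities follow from (1), since $\Omega$ is bounded. The third follows from the second if $\delta(x)\le2r$. Otherwise $\delta(y)>\delta(x)/2$, and it follows from $G(x,y)\lesssim r^{2-N}$. (These upper bounds also appear in [GN, (2.9)–(2.10)].)

For a measure $\sigma$ on $\overline\Omega$ put
$$
M\sigma(x)=\int M(x,y)\,d\sigma(y),\qquad R\sigma(x)=\int|x-y|^{-m}\,d\sigma(y).
$$
A function $f$ on $\Omega$ is identified with the measure $f\,dx$. By (3), $M\sigma\lesssim\delta^\alpha R\sigma$. If $\sigma$ is finite, then $R\sigma\in L^1(\Omega)$ because $m<N$. Finally, put $H=R\nu$, so that
$$
h\asymp\delta^\alpha H\quad\text{and}\quad H\gtrsim1\quad\text{in }\Omega. \tag{4}
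$$

## 3. Two lemmas

For $0<q<q^*$ put
$$
\varepsilon=N+\alpha-n\max\{q,1\},\qquad\theta=\varepsilon/m .
$$
Then $0<\varepsilon\le2<m$, so $0<\theta<1$.

**Lemma 2.** *Let $0<q<q^*$, let $\sigma$ be a measure on $\overline\Omega$ of mass $s\in(0,\infty)$, and put $f=\delta^\alpha(M\sigma)^q$. Then*
$$
\int_\Omega f\,dx\asymp s^q\qquad\text{and}\qquad Rf\lesssim s^{\,q-1+\theta}\,(R\sigma)^{1-\theta}\quad\text{in }\Omega .
$$

*Proof.* By homogeneity we may assume $s=1$. Then $M\sigma\gtrsim\delta^\alpha$ by (3), so $\int f\gtrsim1$.

Let $q\ge1$. Raise the two upper bounds in (3) to the powers $\frac{q-1}2$ and $\frac{q+1}2$ respectively, and multiply. This gives
$$
\delta(y)^\alpha M(y,\xi)^q\lesssim|y-\xi|^{\alpha-nq}=|y-\xi|^{\varepsilon-N}.
$$
By Jensen's inequality,
$$
f(y)\lesssim\int|y-\xi|^{\varepsilon-N}\,d\sigma(\xi). \tag{5}
$$
For $q<1$, (5) follows from the case $q=1$, because $(M\sigma)^q\le1+M\sigma$ and the right side of (5) is $\gtrsim1$. Integrating (5) gives $\int f\lesssim1$.

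Next we use M. Riesz's composition formula
$$
\int_{\mathbb R^N}|x-y|^{-m}\,|y-\xi|^{\varepsilon-N}\,dy=C\,|x-\xi|^{\varepsilon-m}.
$$
For $x\ne\xi$ the integral converges because $0<\varepsilon<m<N$, and the formula follows by translation, rotation and scaling. Since $\varepsilon-m=-m(1-\theta)$, (5) and Tonelli's theorem give
$$
Rf(x)\lesssim\int\big(|x-\xi|^{-m}\big)^{1-\theta}\,d\sigma(\xi)\le\big(R\sigma(x)\big)^{1-\theta}.
$$
The last step is Jensen's inequality for a concave power. ∎

Take $\sigma=\nu$ in Lemma 2. Since $G[h^q]=M[\delta^\alpha h^q]\lesssim\delta^\alpha R[\delta^\alpha h^q]$, (4) gives a constant $C_0$ such that, everywhere in $\Omega$,
$$
G[h^q]\le C\,hH^{-\theta}\le C_0\,h;\qquad\text{also}\quad\int_\Omega\delta^\alpha h^q\,dx<\infty . \tag{6}
$$

The second lemma is a classical observation of Frostman type.

**Lemma 3.** *For $\nu$-a.e. $z\in\partial\Omega$, we have $H(x)\to\infty$ as $x\to z$.*

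*Proof.* By Fatou's lemma, $H$ is lower semicontinuous on $\overline\Omega$. It therefore suffices to show that each set $E_k=\{z\in\partial\Omega:H(z)\le k\}$ is $\nu$-null.

For small $r$, cover $\partial\Omega$ by at most $Cr^{1-N}$ balls of diameter $r$. If such a ball $B$ contains a point $z\in E_k$, then $r^{-m}\nu(B)\le H(z)\le k$. Hence $\nu(E_k)\le Ck\,r^{m-N+1}$, which tends to $0$ with $r$ because $m>N-1$. ∎

## 4. Proof of Theorem 1

In Steps 1–4 we assume $0<q<q^*$ and $q\neq1$.

**Step 1: the mass of a solution.** Let $u$ be any solution of (2). Put
$$
f=\delta^\alpha u^q,\qquad\sigma=\rho\nu+f\,dx,\qquad s=\sigma(\overline\Omega)\in(0,\infty).
$$
Then (2) says that $u=M\sigma$. So Lemma 2 applies to this $\sigma$ and this $f$, and gives
$$
\rho+cs^q\le s\le\rho+Cs^q .
$$
Consequently
$$
\rho\le s\le C\quad\text{if }q>1,\qquad\qquad c\le s\le C_\rho\quad\text{if }q<1. \tag{7}
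$$

**Step 2: proof of (c).** Put $U=R\sigma$. By Lemma 2, (7) and Young's inequality,
$$
U=\rho H+Rf\le\rho H+C_\rho U^{1-\theta}\le\rho H+\tfrac12U+C_\rho .
$$
Since $U$ is finite a.e. and $H\gtrsim1$, we get $U\le C_\rho H$ a.e. Hence $u\le C\delta^\alpha U\le C_\rho h$ a.e.

Insert this bound in (2) and use (6). At *every* point of $\Omega$,
$$
0\le u-\rho h=G[u^q]\le C_\rho\,G[h^q]\le C_\rho\,hH^{-\theta}.
$$
By (4), this gives both estimates in (c). Lemma 3 gives the limit.

**Step 3: existence and minimality.** The map $T_\rho v=\rho h+G[v^q]$ preserves order on measurable functions $v:\Omega\to[0,\infty]$. So for every $\rho>0$ the iterates $T_\rho^k0$ increase to a limit $u_\rho$, possibly infinite. By monotone convergence, $u_\rho=T_\rho u_\rho$.

By induction on $k$, the function $u_\rho$ is nondecreasing in $\rho$, and $u_\rho\le v$ whenever $T_\rho v\le v$. Thus $(D_\rho)$ is solvable if and only if $\int\delta^\alpha u_\rho^q<\infty$, and in that case $u_\rho$ is its minimal solution.

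Suppose that $t>0$ satisfies $\rho+C_0t^q\le t$. By (6), $T_\rho(th)\le th$, so $u_\rho\le th$ and $(D_\rho)$ is solvable. If $q>1$, the choice $t=2\rho$ works for small $\rho$. If $q<1$, a large $t$ works for any given $\rho$.

**Step 4: the endpoints.** Let $q>1$. By Step 3, the set of $\rho$ for which $(D_\rho)$ is solvable is a nonempty interval with left endpoint $0$. Its right endpoint $\rho^*$ is finite by (7).

Put $v=\lim_{\rho\uparrow\rho^*}u_\rho$, so that $v\le u_{\rho^*}$. Monotone convergence and (7) give $v=T_{\rho^*}v$ and $\int\delta^\alpha v^q\le C$. Hence $v$ solves $(D_{\rho^*})$, and $v=u_{\rho^*}$ by minimality. Both $\delta^\alpha v^q$ and $\delta^{\alpha-1}v\le C_{\rho^*}\delta^{2\alpha-1}H$ are integrable, so dominated convergence gives convergence in the two norms. This proves (a).

Let $q<1$. Then $u_\rho\ge\rho h\to\infty$ as $\rho\to\infty$. By (3) and (7), $u_\rho\gtrsim s\delta^\alpha\gtrsim\delta^\alpha$ uniformly in $\rho$. So $v=\lim_{\rho\downarrow0}u_\rho$ satisfies $c\delta^\alpha\le v\le u_1$, and dominated convergence gives $v=G[v^q]$. Thus $v$ is a positive solution with trace zero. This proves (b).

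**Step 5: proof of (d).** This is the standard argument. Let $\nu$ be the Dirac mass at $z$, and let $u$ solve (2). The domain contains a truncated cone $\Gamma$ with vertex $z$ on which $\delta(x)\asymp|x-z|$. On $\Gamma$ we have $u(x)\ge\rho K(x,z)\gtrsim\rho|x-z|^{-n}$. So for some $r_0>0$,
$$
\infty>\int_\Gamma\delta^\alpha u^q\,dx\gtrsim\rho^q\int_0^{r_0}r^{N-1+\alpha-nq}\,dr .
$$
This forces $q<q^*$. ∎

## 5. Complement: general source terms

Theorems G, H and I of [N] concern the problem
$$
-L_\mu u=\delta^\gamma g(u),\qquad u\ge 0,\qquad\operatorname{tr}^*u=\rho\nu, \tag{8}
$$
where $\gamma>-1-\alpha$ and $g:[0,\infty)\to[0,\infty)$ is continuous. As in [N], we use Schauder's theorem, but a single barrier replaces the approximation of $g$ and the weak Lebesgue estimates. In this section constants may depend on $\gamma$. Put
$$
Q=\frac{N+\alpha+\gamma}{n}=1+\frac{2+\gamma}{n}>1,\qquad\bar g(s)=\max_{[0,s]}g,\qquad J(t)=\int_1^\infty\bar g(ts)\,s^{-1-Q}\,ds .
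$$

**Theorem 4.** *There is $A=A(N,\mu,\gamma,\Omega)$ such that (8) has a solution whenever $\rho+AJ(t)\le t$ for some $t>0$. If $g$ is nondecreasing, $J(1)=\infty$ and $\nu$ is a Dirac mass, then (8) has no solution.*

*Proof.* Put $w=K[\nu+dS]$. Then $h\le w\in L^1(\Omega)$, and (1) gives
$$
\delta^{1-\alpha}\lesssim w\lesssim\delta^{-n}.
$$
For the lower bound, integrate over $\partial\Omega\cap B(x,2\delta(x))$.

We claim that for each fixed $\beta>-2$ and all $r>0$,
$$
G\big[\delta^\beta\mathbf 1_{\{\delta\le r\}}w\big]\lesssim r^{2+\beta}w . \tag{9}
$$
By (1) and $|x-z|\le2\max\{|x-y|,|y-z|\}$, we have the familiar "3G" inequality
$$
G(x,y)K(y,z)\lesssim K(x,z)\,\delta(y)^{2\alpha}\big(|x-y|^{-m}+|y-z|^{-m}\big).
$$
The layer $\{\delta\le r\}$ meets any ball of radius $\ell$ in a set of volume $\lesssim\min\{\ell^N,r\ell^{N-1}\}$. Since $N-1<m<N$, for every $\xi\in\overline\Omega$ we get
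$$
\int_{\{\delta\le r\}}|\xi-y|^{-m}dy\lesssim\int_0^\infty\ell^{-m-1}\min\{\ell^N,r\ell^{N-1}\}\,d\ell\lesssim r^{2-2\alpha}.
$$
Integrating the 3G inequality in $y$ and $z$ proves (9) for $\beta=0$. Summing over the layers $\{2^{-j-1}r<\delta\le2^{-j}r\}$, $j\ge0$, proves it for all $\beta>-2$.

Taking $\beta=\gamma+\alpha-1$ and $r=\operatorname{diam}\Omega$ in (9) gives $G[\delta^\gamma]\lesssim w$. On $\{w>s\}$ we have $1\le w/s$ and $\delta\lesssim s^{-1/n}$. So (9) with $\beta=\gamma$ gives $G[\delta^\gamma\mathbf 1_{\{w>s\}}]\lesssim s^{-Q}w$. Now
$$
F:=\delta^\gamma\bar g(tw)\le\delta^\gamma\Big(\bar g(t)+\sum_{j\ge0}\bar g(2^{j+1}t)\,\mathbf 1_{\{w>2^j\}}\Big),
$$
and hence, for a suitable $A$,
$$
GF\le Cw\sum_{j\ge0}2^{-jQ}\,\bar g(2^jt)\le AJ(t)\,w .
$$

Assume $\rho+AJ(t)\le t$. Then $G(x,\cdot)F\in L^1(\Omega)$ for every $x$, and so $\delta^\alpha F\in L^1(\Omega)$ by (3). The map $Tv=\rho h+G[\delta^\gamma g(v)]$ sends the closed convex set $\{v\in L^1(\Omega):0\le v\le tw\}$ into itself. It is continuous, by dominated convergence along a.e. convergent subsequences.

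Its image is relatively compact. Indeed, given a sequence $v_k$ in this set, write $\delta^\gamma g(v_k)=a_kF$ with $0\le a_k\le1$. Pass to a subsequence along which $a_k$ converges weak-$*$ in $L^\infty(\Omega)$. Then $Tv_k$ converges pointwise, and hence in $L^1(\Omega)$, since $0\le Tv_k\le tw$. Schauder's theorem gives a fixed point, which solves (8) by the representation theorem.

For nonexistence, the argument of Step 5 shows that a solution would force
$$
\int_0^{r_0}g(c\rho r^{-n})\,r^{N-1+\alpha+\gamma}\,dr<\infty.
$$
The substitution $s=c\rho r^{-n}$ then gives $J(1)<\infty$. ∎

The nonexistence statement is Theorem I of [N]. The existence statement has two consequences.

* **Linear or sublinear growth.** Suppose $g(s)\le\Lambda s^a+b$ for all $s\ge0$, with $0<a\le1$. Then $J(t)\le\Lambda t^a/(Q-a)+b/Q$. A large $t$ works for any given $\rho$, provided $a<1$ or $\Lambda$ is small. This is Theorem H of [N].

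* **Subcritical growth.** Suppose $J(1)<\infty$ and $g(s)\le\Lambda s^a+b$ on $[0,1]$, with $a>1$. We may assume $a<Q$. For $t<1$ we have $J(t)\le b/Q+\Lambda t^a/(Q-a)+J(1)t^Q$. Fix $t$ so small that the last two terms sum to at most $t/(2A)$. Then (8) is solvable for all small $b$ and $\rho$. For nondecreasing $g$, this is Theorem G of [N].

As printed, Theorem G imposes the integral condition on $g$ rather than on $\bar g$, without assuming monotonicity. We do not prove that more general statement. Its proof in [N, (5.10)–(5.11)] integrates an inequality against the Stieltjes measures of approximations to $g$, and that step itself needs monotonicity.

## References

Numbered statements are cited from the arXiv versions where these are listed.

[BC] H. Brezis and X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (8) 1-B (1998), 223–262.

[BHNV] M.-F. Bidaut-Véron, G. Hoang, Q.-H. Nguyen and L. Véron, *An elliptic semilinear equation with source term and boundary measure data: the supercritical case*, J. Funct. Anal. 269 (2015); arXiv:1412.5044.

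[BV] M.-F. Bidaut-Véron and L. Vivier, *An elliptic semilinear equation with source term involving boundary measures: the subcritical case*, Rev. Mat. Iberoam. 16 (2000), 477–513.

[FMT] S. Filippas, L. Moschini and A. Tertikas, *Sharp two-sided heat kernel estimates for critical Schrödinger operators on bounded domains*, Comm. Math. Phys. 273 (2007), 237–281.

[GN] K. T. Gkikas and P.-T. Nguyen, *On the existence of weak solutions of semilinear elliptic equations and systems with Hardy potentials*, J. Differential Equations 266 (2019); arXiv:1609.06671.

[MN] M. Marcus and P.-T. Nguyen, *Moderate solutions of semilinear elliptic equations with Hardy potential*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 69–88; arXiv:1407.3572.

[N] P.-T. Nguyen, *Semilinear elliptic equations with Hardy potential and subcritical source term*, arXiv:1510.03803 (2015).
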